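# On the Zero-Error Capacity Region of the Multiple Access Channel with Feedback and Norm-Limited Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two senders that share a real additive channel with noiseless output feedback. Sender $j$ has energy $nP_j$. The noise is an arbitrary sequence of energy at most $nN$, and both messages must be decoded correctly for every such sequence. We determine the zero-error capacity region for all $P_1$, $P_2$ and $N$, which gives a worst-case counterpart of Ozarow's theorem for Gaussian noise. For the direct part, we construct linear feedback codes that bound a weighted sum of the two input energies by the noise energy, and we adapt the weights during transmission. For the converse part, it is enough to consider a memoryless jammer that attenuates one sender and adds Gaussian noise. When $P_1=P_2=P>N$, the result shows that both senders can attain their single-user capacities simultaneously if and only if $P/N\le(3+\sqrt5)/2$.

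## I. Introduction

Schalkwijk and Kailath [1] attained the capacity of the Gaussian channel with a linear feedback code. Ozarow [2] extended their scheme to two senders and found the feedback capacity region of the Gaussian multiple access channel (MAC). In both works, the transmitted energy is computed from the statistics of the noise. If the noise is chosen by a jammer that knows the code and the messages, these computations no longer apply. The jammer can cancel a signal, align itself with the feedback loop, or spend its whole budget in one burst.

In this paper, we assume only that the noise $z\in\mathbb R^n$ satisfies
$$\|z\|^2\le nN,\tag{1}$$
and we allow no decoding errors. Without feedback, even the single-user problem is a sphere packing problem whose solution is unknown [3]. With feedback, one sender of power $P$ has capacity $\frac12\ln^+(P/N)$. To our knowledge, the capacity region for two senders has not been determined. We determine it here.

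### A. Elaborations on the Main Contributions

Suppose that $P_1,P_2>N$. We show that a pair of positive rates $(R_1,R_2)$ lies in the capacity region if and only if
$$N\le \frac{P_1}{\omega}+\frac{\tau}{1-\tau}\cdot\frac{P_2}{\omega-1},\qquad \omega=(1-\tau)e^{2R_1}+\tau e^{2(R_1+R_2)},\tag{2}$$
for all $\tau\in[0,1)$, and the same holds with the senders exchanged. The choice $\tau=0$ gives the single-user bound.

The main difficulty in the direct part is that the two energy constraints are separate, so the jammer may choose which sender to exhaust. We deal with this in two steps. First, for a curve of weights $(\theta_1,\theta_2)$, we construct short linear codes for which
$$\theta_1\|x_1\|^2+\theta_2\|x_2\|^2\le\|z\|^2+O(1)\quad\text{for every }z.$$
These weights come arbitrarily close to the coefficients of $P_1$ and $P_2$ in (2), over the range of $\tau$ that is needed (Lemma 3). Second, the senders periodically report their energy consumption and switch to a code that favors the sender who has used more of its budget. This turns the weighted guarantees into two individual guarantees at no cost in rate.

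### B. Related Works

Table I places our result among the known feedback capacities.

| Noise and error criterion | One sender | Two senders |
|---|---|---|
| Gaussian, vanishing error | $\frac12\ln(1+P/N)$ [1] | Ozarow's region [2] |
| Arbitrary subject to (1), zero error | $\frac12\ln^+(P/N)$, see [4] | Theorem 1 |

*Table I. Feedback capacities of real additive channels.*

The closest work is that of Houri, Merhav and Sabag [4], who study one sender under (1). Their noise cannot depend on the message, and their error probability and power are averaged over the messages. In that model they obtain the capacity $\frac12\ln(1+P/N)$. They also give a linear scheme for rates below $\frac12\ln(P/N)$, which is essentially our Lemma 5. We claim no novelty for the single-user case. For finite alphabets, feedback coding against worst-case errors goes back to Berlekamp [5], and Dueck [6] found the zero-error feedback region of a class of MACs. Jammers that subtract a multiple of the input and add Gaussian noise appear in the mutual information games of Médard [7] and of Shafiee and Ulukus [8], where there is no feedback.

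We borrow several techniques. The alternating signs in our codes, and the extra layer given to one sender, are adapted from Ozarow [2]. The view of a feedback code as a stabilized linear system is due to Elia [9], and we analyze it by the completion of squares used in $H^\infty$ control [10]. The adaptation of the weights is an approachability argument [11], implemented with exponential weights [12]. The converse uses an information spectrum bound with Gaussian auxiliary output distributions, as Truong, Fong and Tan [13] did for the Gaussian MAC with feedback.

### C. Paper Organization

Section II contains the model, the main theorem, and the proofs of its direct and converse parts. Section III lists some remaining questions. Two computations are placed in the appendices.

## II. Multiple Access Channel with Feedback and Norm-Limited Noise

### A. Notation, Channel Model, and Definitions

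*1) Notation:* Rates are in nats, and $\ln^+x:=\max\{\ln x,0\}$. The Euclidean norm of a vector or sequence is $\|\cdot\|$. The space of square-summable real sequences indexed by $m\ge0$ is $\ell^2$. For $j\in\{1,2\}$ we put $\bar\jmath:=3-j$. We write $R_\Sigma:=R_1+R_2$ and $\theta\cdot P:=\theta_1P_1+\theta_2P_2$.

*2) Channel Model:* Fix $P_1,P_2,N>0$. The output at time $i$ is
$$y_i=x_{1,i}+x_{2,i}+z_i,\qquad i=1,\dots,n,$$
and it is revealed to both senders before time $i+1$.

*3) Basic Definitions:*

**Definition 1.** An *$(n,M_1,M_2)$ zero-error feedback code* consists of measurable encoding functions $x_{j,i}=f_{j,i}(w_j,y^{i-1})$, where $w_j\in\{1,\dots,M_j\}$, and a measurable decoding function $\varphi$. For every message pair and every $z$ satisfying (1), we require
$$\|x_1\|^2\le nP_1,\qquad\|x_2\|^2\le nP_2,\qquad\varphi(y^n)=(w_1,w_2).$$

An encoder can fall silent just before it would exceed its budget. We may therefore assume that the energy constraints hold for all $z\in\mathbb R^n$.

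**Definition 2.** A pair $(R_1,R_2)$ of nonnegative numbers is *achievable* if there are $(n,M_{1n},M_{2n})$ zero-error feedback codes with $\liminf_n\frac1n\ln M_{jn}\ge R_j$ for $j=1,2$. The *zero-error capacity region* $\mathcal C_0$ is the closure of the set of achievable pairs.

**Definition 3.** For $R_j>0$ and $\tau\in[0,1)$, put $\omega_j(\tau):=(1-\tau)e^{2R_j}+\tau e^{2R_\Sigma}$. Define $\theta^{(j)}(\tau)\in\mathbb R^2$ by
$$\theta^{(j)}_j(\tau):=\frac1{\omega_j(\tau)},\qquad\theta^{(j)}_{\bar\jmath}(\tau):=\frac{\tau}{(1-\tau)(\omega_j(\tau)-1)}.\tag{3}$$
For $R_1,R_2>0$, the *noise threshold* is
$$N^*(R_1,R_2):=\min_{j\in\{1,2\}}\ \inf_{0\le\tau<1}\ \theta^{(j)}(\tau)\cdot P.$$

### B. Main Result

**Theorem 1.** *If $\min\{P_1,P_2\}>N$, then $\mathcal C_0$ is the closure of*
$$\{(R_1,R_2)\in(0,\infty)^2:\ N^*(R_1,R_2)\ge N\}.\tag{4}$$
*Otherwise, $\mathcal C_0$ is the segment or point $[0,\frac12\ln^+(P_1/N)]\times[0,\frac12\ln^+(P_2/N)]$.*

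*Proof.* We use Lemma 5 and Proposition 6 of Section II-C, and Proposition 8 of Section II-D.

Proposition 8 with $\tau=0$ gives $R_j\le\frac12\ln^+(P_j/N)$ for every achievable pair. If $P_j>N$, Lemma 5 with $m=n$ and $1<\lambda^2<P_j/N$ shows that sender $j$ alone can approach this bound. This proves the second statement.

Now let $\min\{P_1,P_2\}>N$. Lowering both rates by $\epsilon$ multiplies $\omega_j$ and $\omega_j-1$ by at most $e^{-2\epsilon}$, so it multiplies $N^*$ by at least $e^{2\epsilon}$. Hence Proposition 6 shows that $\mathcal C_0$ contains (4). By Proposition 8, every achievable pair of positive rates lies in (4).

It remains to place the achievable pairs on the axes in the closure of (4). By symmetry, it suffices to fix $0<R_1<\frac12\ln(P_1/N)$ and show that $N^*\ge N$ whenever $\delta:=e^{2R_2}-1>0$ is small. For such $\delta$ we have
$$P_1e^{-2R_\Sigma}\ge N,\qquad \frac{P_2}{1+\delta e^{2R_\Sigma}}\ge N.$$
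The first inequality gives $P_1/\omega_1(\tau)\ge N$ for all $\tau$. Also, $\omega_2(\tau)-1\le\max\{\tau,\delta\}e^{2R_\Sigma}$. Thus $\theta_1^{(2)}(\tau)P_1\ge N$ when $\tau\ge\delta$, and $\theta_2^{(2)}(\tau)P_2\ge N$ when $\tau<\delta$. ∎

The following consequences are proved in Appendix B.

**Corollary 2.**

*(a) If $P_1=P_2=P>N$, then $\mathcal C_0$ is the full square $[0,\frac12\ln(P/N)]^2$ if and only if $P/N\le(3+\sqrt5)/2$.*

*(b) As $N\to0$, the zero-error sum capacity is $\frac12\ln\big((\sqrt{P_1}+\sqrt{P_2})^2/N\big)+o(1)$.*

Thus, at low equal powers a second sender costs the first nothing, while at high power the two senders do as well as if they cooperated fully.

We also remark that the converse needs neither the zero-error requirement nor an omniscient jammer. Outside $\mathcal C_0$, a memoryless jammer that observes only the current symbol of one sender drives the average error probability to one.

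### C. Proof of Achievability

Fix $R_1,R_2>0$ and put $r_j:=e^{-R_j}$. The state of each encoder will be a sequence in $\ell^2$. Let $T$ be the left shift, $(T\xi)(m)=\xi(m+1)$.

A *design* is a pair of finite-dimensional subspaces $\mathcal V_1,\mathcal V_2\subset\ell^2$, together with an integer $D\ge1$, such that the following hold for $j=1,2$.

- The shift $T$ maps $\mathcal V_j$ bijectively onto itself, and its inverse $A$ on $\mathcal V_j$ satisfies $|\det A|=e^{R_j}$.
- The map $A^D$ is diagonal in some basis of $\mathcal V_j$. Coordinates always refer to this basis.

For $\theta\in(0,\infty)^2$ and $\xi=(\xi_1,\xi_2)\in\ell^2\times\ell^2$, define the quadratic form
$$\Pi_\theta(\xi):=\sum_{m\ge1}\big(\xi_1(m)+\xi_2(m)\big)^2-\theta_1\|\xi_1\|^2-\theta_2\|\xi_2\|^2.\tag{5}$$
The sum omits $m=0$, whereas the norms include it. We call $\theta$ *admissible* if $\Pi_\theta$ is positive definite on $\mathcal V_1\times\mathcal V_2$ for some design.

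Put
$$\tau_j^*:=\frac{r_{\bar\jmath}(1-r_j^2)}{r_1+r_2}\in(0,1).$$
Let $\Gamma$ be the union of the two arcs $\{\theta^{(j)}(\tau):0<\tau\le\tau_j^*\}$ and the line segment joining $\theta^{(1)}(\tau_1^*)$ to $\theta^{(2)}(\tau_2^*)$. We need three preliminary lemmas.

**Lemma 3.** *If $\theta\in\Gamma$ and $0<\gamma<1$, then $\gamma\theta$ is admissible.*

*Proof.* See Appendix A. ∎

The next lemma turns admissible weights into a short code, which we call a *frame code*.

**Lemma 4.** *Let $\theta$ be admissible and $0<\epsilon<\min\{R_1,R_2\}$. There is a constant $B$ with the following property. For every sufficiently large multiple $L$ of $D$, there are a constant $B_L$ and a feedback code of length $L$, with $\lceil e^{L(R_j-\epsilon)}\rceil$ messages for sender $j$, such that for all messages and all $z\in\mathbb R^L$:*

*(a) $\theta_1\|x_1\|^2+\theta_2\|x_2\|^2\le\|z\|^2+B$;*

*(b) $\|x_j\|^2\le B_L$ for $j=1,2$;*

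*(c) both messages are decoded correctly if $\|z\|\le L$.*

*Proof.* Let $A$ act on each component of $\mathcal V_1\times\mathcal V_2$. On this space define
$$h(\xi):=\xi_1(0)+\xi_2(0),\qquad V(\xi):=\Pi_\theta(\xi)+\theta_1\xi_1(0)^2+\theta_2\xi_2(0)^2.$$
The form $V$ is positive definite, and
$$V(\xi)=\sum_{m\ge1}\Big[\big(\xi_1(m)+\xi_2(m)\big)^2-\theta_1\xi_1(m)^2-\theta_2\xi_2(m)^2\Big].$$
Since $(A\xi_j)(m+1)=\xi_j(m)$, it follows that $V(A\xi)=\Pi_\theta(\xi)+h(\xi)^2$.

Let $\langle\cdot,\cdot\rangle$ be the inner product with $\langle\xi,\xi\rangle=V(A\xi)$. Choose $\kappa=(\kappa_1,\kappa_2)$ such that $\langle\kappa,\xi\rangle=h(\xi)$ for all $\xi$. Then $h(\kappa)=\langle\kappa,\kappa\rangle\ge h(\kappa)^2$, so $\langle\kappa,\kappa\rangle\le1$. Consequently, for every real $y$,
$$V\big(A(\xi-y\kappa)\big)=\Pi_\theta(\xi)+h(\xi)^2-2yh(\xi)+y^2\langle\kappa,\kappa\rangle\le\Pi_\theta(\xi)+\big(y-h(\xi)\big)^2.\tag{6}$$

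The message points of sender $j$ are vectors $s_{j,1}\in\mathcal V_j$ with coordinates in $[0,1]$ such that $A^Ls_{j,1}$ has coordinates in $L^2\mathbb Z$. Since $A^L$ is diagonal, there are at least $e^{LR_j}L^{-2\dim\mathcal V_j}$ such vectors. This is enough for large $L$. Sender $j$ transmits and updates according to
$$x_{j,i}=s_{j,i}(0),\qquad s_{j,i+1}=A(s_{j,i}-y_i\kappa_j).$$
This rule uses only its own message and the feedback. We add one exception: after the first output with $|y_i|>L^2$, both senders are silent for the rest of the frame.

Write $s_i=(s_{1,i},s_{2,i})$. While the senders are active we have $y_i-h(s_i)=z_i$, and so (6) gives
$$V(s_{i+1})-V(s_i)+\theta_1x_{1,i}^2+\theta_2x_{2,i}^2\le z_i^2.\tag{7}$$
Let $B$ be the maximum of $V$ over all states with coordinates in $[0,1]$. It does not depend on $L$. Summing (7) over the active times proves (a).

Every nonzero input is a linear function of a message point and of earlier outputs of modulus at most $L^2$. This proves (b).

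If $\|z\|\le L$, then (7) gives $V(s_i)\le B+L^2$. All state coordinates and all outputs are therefore $O(L)$, so for large $L$ the exception is never triggered. The receiver computes
$$\sum_{i=1}^Ly_iA^{L+1-i}\kappa=A^Ls_1-s_{L+1}$$
and rounds each coordinate to the nearest multiple of $L^2$. For large $L$ this recovers $A^Ls_1$, which proves (c). ∎

The energy reports will be sent with the following single-user code; see [1] and [4, Eq. (11)].

**Lemma 5.** *Let $\lambda>1$ and $\lambda^{m-1}>2M\sqrt{nN}$. In $m$ channel uses during which the other sender is silent, a sender can convey one of $M$ messages without error under (1). It spends energy at most $1+\lambda^2\sum_{i=1}^mz_i^2$.*

*Proof.* For message $w$, send $x_1=w/M$ and then $x_{i+1}=\lambda(x_i-y_i)=-\lambda z_i$. The energy bound is immediate. Moreover,
$$\sum_{i=1}^m\lambda^{1-i}y_i=x_1+\lambda^{1-m}z_m,$$
and the last term has modulus less than $1/(2M)$. ∎

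**Proposition 6.** *If $R_1,R_2>0$ and $N<N^*(R_1,R_2)$, then $(R_1,R_2)\in\mathcal C_0$.*

*Proof.* Fix $N'$ with $N<N'<N^*$, and fix $0<\epsilon<\min\{1,R_1,R_2\}$.

*1) Choice of Frame Codes:* We claim that for every probability vector $\pi=(\pi_1,\pi_2)$ there is an admissible $\theta$ with
$$\theta_jP_j>N'\pi_j,\qquad j=1,2.\tag{8}$$

Every $\theta\in\Gamma$ satisfies $\theta\cdot P\ge N^*$. The set $\Gamma$ is connected, and $\theta_2/\theta_1$ tends to $0$ and to $\infty$ at its two ends. Hence, if $\pi_1,\pi_2>0$, some $\theta\in\Gamma$ has
$$\theta_jP_j=\pi_j\,(\theta\cdot P)\ge\pi_jN^*,\qquad j=1,2.$$
If instead $\pi_j=1$, then $\theta^{(j)}(\tau)$ satisfies (8) for small $\tau>0$, because $P_je^{-2R_j}\ge N^*$. In both cases, the claim follows from Lemma 3 with $\gamma$ close to $1$.

Condition (8) is open in $\pi$. By compactness, a finite family of admissible weights serves all $\pi$. Fix a rule that assigns to each $\pi$ a member of this family satisfying (8).

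Apply Lemma 4 to each member, with a common $B$, a common length $L$ and a common $B_L$. Take $L$ so large that $B/L<N'-N$. These quantities remain fixed as $n\to\infty$. Finally, put $\lambda^2:=\min\{P_1,P_2\}/N'$. We have $\lambda>1$ because $N^*\le P_je^{-2R_j}$.

*2) Encoding:* Let $K:=\lfloor\sqrt{(1-\epsilon)n/L}\rfloor$ and $b:=\lfloor nN/L^2\rfloor$. Sender $j$ first encodes its message with an outer code of length $K^2$ and minimum Hamming distance greater than $2b$, over an alphabet of size $q_j:=\lceil e^{L(R_j-\epsilon)}\rceil$. Each pair of outer symbols is carried by one frame.

Transmission proceeds in $K$ rounds. All three terminals keep two counters, with $E_1(0)=E_2(0)=0$. Put $\eta:=n^{-3/4}$. Round $k$ consists of the following steps.

- Each terminal computes
$$\pi_j(k):=\frac{e^{\eta E_j(k-1)}}{e^{\eta E_1(k-1)}+e^{\eta E_2(k-1)}},\qquad j=1,2.$$
- The senders transmit $K$ frames with the frame code assigned to $\pi(k)$.
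- Sender $j$ divides the energy it spent in these frames by $P_j$ and rounds up to an integer $e_j(k)$. The senders announce $e_1(k)$ and $e_2(k)$ in turn, using Lemma 5.
- Each terminal decodes both announcements from the outputs and sets $E_j(k):=E_j(k-1)+e_j(k)$.

By Lemma 4(b),
$$0\le e_j(k)\le\bar e:=\big\lceil KB_L/\min\{P_1,P_2\}\big\rceil=O(\sqrt n).$$
So each announcement takes $O(\ln n)$ channel uses. The total length is at most $(1-\epsilon)n+O(\sqrt n\ln n)$, which is less than $n$ for large $n$. The senders are silent during the remaining time.

*3) Decoding:* Fix any $z$ satisfying (1). By Lemma 5, every announcement is decoded correctly. The terminals therefore agree on the frame code in every round. At most $b$ frames have noise of norm greater than $L$, and by Lemma 4(c) all other frames are decoded correctly. The outer codes correct the remaining errors.

*4) Power Consumption Analysis:* Define
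$$\Phi(k):=\eta^{-1}\ln\big(e^{\eta E_1(k)}+e^{\eta E_2(k)}\big)\ge\max\{E_1(k),E_2(k)\}.$$
Hoeffding's lemma states that $\ln\mathbb E e^{\eta X}\le\eta\mathbb EX+\eta^2\bar e^2/8$ for a random variable $X$ with values in $[0,\bar e]$. Thus
$$\Phi(k)-\Phi(k-1)=\frac1\eta\ln\sum_j\pi_j(k)e^{\eta e_j(k)}\le\sum_j\pi_j(k)e_j(k)+\frac{\eta\bar e^2}8.$$
Let $\zeta_k$ be the noise energy in the frames of round $k$. By (8) and Lemma 4(a),
$$\sum_j\pi_j(k)e_j(k)\le1+\frac{\zeta_k+KB}{N'}.$$
We now sum over the rounds. Since $K^2\le n/L$, and since $\Phi(0)$, $K$ and $K\eta\bar e^2$ are all $O(n^{3/4})$, we obtain
$$E_j(K)\le\frac1{N'}\sum_{k=1}^K\zeta_k+\frac{nB}{LN'}+O(n^{3/4}),\qquad j=1,2.$$

Let $\zeta_0$ be the noise energy during all the announcements. By Lemma 5 and the choice of $\lambda$, sender $j$ spends at most $K+P_j\zeta_0/N'$ on announcements. It spends at most $P_jE_j(K)$ on frames. As $\sum_{k=0}^K\zeta_k\le nN$, we conclude that
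$$\frac{\|x_j\|^2}{P_j}\le n\,\frac{N+B/L}{N'}+O(n^{3/4}),$$
uniformly over the messages and the noise. The right side is less than $n$ for large $n$, so both energy constraints hold.

*5) Message Set Size Analysis:* A Hamming ball of radius $2b$ contains at most $2^{K^2}q_j^{2b}$ words. The greedy Gilbert construction therefore gives an outer code with $M_{jn}\ge q_j^{K^2-2b}2^{-K^2}$. For large $L$, it follows that
$$\liminf_{n\to\infty}\frac1n\ln M_{jn}\ge\Big(1-\epsilon-\frac{2N}L\Big)(R_j-\epsilon)-\frac{\ln2}L.$$
Letting $L\to\infty$ and then $\epsilon\to0$ completes the proof. ∎

### D. Proof of Converse

*Outline:* The jammer simulates a Gaussian MAC in which one input is attenuated. The algebraic identity (10) shows that on every sample path one of two signals has too little energy. One of these signals limits the sum rate, and the other limits the rate of the attenuated sender. Lemma 7 shows that correct decoding is unlikely in either case. Its proof follows the method of [13].

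**Lemma 7.** *Fix $\sigma>0$, $s\ge0$ and $C<\infty$. Let $W,W',G_1,\dots,G_n$ be independent, with $W$ uniform on $M$ values and each $G_i$ standard normal. Suppose that*
$$Y_i=F_i+U_i+\sigma G_i,$$
*where $F_i$ is a function of $(W',Y^{i-1})$, $U_i$ is a function of $(W,W',Y^{i-1})$, and $\|U\|^2\le Cn$ always. Then every estimate $\hat W=\hat W(Y^n)$ satisfies*
$$\Pr\big(\hat W=W,\ \|U\|^2\le ns\sigma^2\big)\le\frac{(1+s)^{n/2}e^{n^{2/3}}}M+O(n^{-1/3}).$$

*Proof.* Define a second law $Q$ under which $(W,W')$ has the same distribution, and $Y_i$ is conditionally normal with mean $F_i$ and variance $\sigma^2(1+s)$. Under $Q$ the output is independent of $W$, so $Q(\hat W=W)\le1/M$.

The log-likelihood ratio of the true law to $Q$ is
$$\imath=\frac n2\ln(1+s)+\frac{\|U\|^2/\sigma^2-ns}{2(1+s)}+\frac1{2(1+s)}\sum_{i=1}^n\Big[\frac{2U_iG_i}\sigma-s(G_i^2-1)\Big].$$
Since $G_i$ is independent of $(W,W',G^{i-1})$, the terms of the last sum are martingale differences. Their variances add up to $O(n)$. By Chebyshev's inequality, the last term exceeds $n^{2/3}$ with probability $O(n^{-1/3})$.

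Outside this event, $\|U\|^2\le ns\sigma^2$ implies $\imath\le t:=\frac n2\ln(1+s)+n^{2/3}$. Finally,
$$\Pr(\hat W=W,\ \imath\le t)\le e^t\,Q(\hat W=W)\le e^t/M.\qquad∎$$

**Proposition 8.** *Let $j\in\{1,2\}$, $R_j>0$, $R_{\bar\jmath}\ge0$ and $\tau\in[0,1)$. If $N>\theta^{(j)}(\tau)\cdot P$, then $(R_1,R_2)$ is not achievable.*

*Proof.* We may take $j=1$. Write $\omega=\omega_1(\tau)$, and put
$$\beta:=1-\frac1\omega,\qquad\sigma_0^2:=\frac1{\omega-1}\Big(\beta^2P_1+\frac\tau{1-\tau}P_2\Big).$$
Then $P_1/\omega^2+\sigma_0^2=\theta^{(1)}(\tau)\cdot P<N$. Choose $\sigma>\sigma_0$ such that $P_1/\omega^2+\sigma^2<N$.

Suppose that a sequence of zero-error codes achieves $(R_1,R_2)$. Run these codes with independent uniform messages $W_1,W_2$ and the noise
$$Z_i=-\frac{X_{1,i}}\omega+\sigma G_i,\tag{9}$$
where the $G_i$ are independent standard normal variables. The sums $\sum_iX_{1,i}G_i$ and $\sum_i(G_i^2-1)$ have mean zero and variance $O(n)$. Since $\|X_1\|^2\le nP_1$, the noise satisfies (1) with probability tending to one. Hence the probability of correct decoding tends to one.

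We now show that this probability also tends to zero. Define
$$S_i:=\beta X_{1,i}+X_{2,i},\qquad U_i:=\beta X_{1,i}-\frac\tau{1-\tau}X_{2,i}.$$
The output can be written in two ways:
$$Y_i=S_i+\sigma G_i=\frac{X_{2,i}}{1-\tau}+U_i+\sigma G_i.$$
In the following combination the cross terms cancel:
$$\tau\|S\|^2+(1-\tau)\|U\|^2=\beta^2\|X_1\|^2+\frac\tau{1-\tau}\|X_2\|^2\le n\sigma_0^2(\omega-1).\tag{10}$$
Also, $\omega-1=\tau(e^{2R_\Sigma}-1)+(1-\tau)(e^{2R_1}-1)$. Therefore every sample path lies in at least one of the events
$$\mathcal A_\Sigma:=\{\|S\|^2\le n\sigma_0^2(e^{2R_\Sigma}-1)\},\qquad\mathcal A_1:=\{\|U\|^2\le n\sigma_0^2(e^{2R_1}-1)\}.$$

We apply Lemma 7 twice.

- For $\mathcal A_\Sigma$, take $W=(W_1,W_2)$, a constant $W'$, $F_i=0$, the signal $S$, and $s=(\sigma_0/\sigma)^2(e^{2R_\Sigma}-1)$.
- For $\mathcal A_1$, take $W=W_1$, $W'=W_2$, $F_i=X_{2,i}/(1-\tau)$, the signal $U$, and $s=(\sigma_0/\sigma)^2(e^{2R_1}-1)$.

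Because $\sigma>\sigma_0$, the number $\frac12\ln(1+s)$ is strictly smaller than $R_\Sigma$ in the first case and than $R_1$ in the second. So the probability of decoding correctly on either event tends to zero. This is a contradiction. ∎

## III. Conclusion

We have determined the zero-error feedback capacity region of the two-user additive MAC with norm-limited noise. Every inequality that bounds the region comes from a jammer of the simple form (9). Against a well-designed code, the jammer gains nothing further by knowing the messages or by concentrating its energy in bursts.

We have not treated three or more senders. The adaptation of the weights extends to any number of senders, but Lemma 3 and the identity (10) are specific to two. It would also be interesting to find the region when the feedback has a finite rate, and to solve the corresponding broadcast problem.

## Appendix A: Proof of Lemma 3

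*Step 1: One geometric sequence for each sender.* For $p,r\in(0,1)$, put
$$\tau=\frac{r(1-p^2)}{p+r},\qquad\omega'=\frac{1-\tau}{p^2}+\frac\tau{p^2r^2},\qquad\theta'=\Big(\frac1{\omega'},\ \frac\tau{(1-\tau)(\omega'-1)}\Big).\tag{11}$$
Let $\Delta:=1-p^2+pr+p^2r^2>0$. Direct substitution gives
$$1-\tau=\frac{p(1+pr)}{p+r},\qquad\omega'=\frac\Delta{p^2r(p+r)},\qquad\omega'-1=\frac{(1-p^2)(1+pr)}{p^2r(p+r)}.$$
Hence
$$p^2-\theta_1'=\frac{p^2(1-p^2)(1-r^2)}\Delta,\qquad r^2-\theta_2'=\frac{r^2\Delta}{(1+pr)^2}.$$
Take $\xi_1(m)=ap^m$ and $\xi_2(m)=a'(-r)^m$. Summing the geometric series in (5), we find
$$\begin{aligned}\Pi_{\theta'}(\xi)&=\frac{p^2-\theta_1'}{1-p^2}\,a^2-\frac{2pr}{1+pr}\,aa'+\frac{r^2-\theta_2'}{1-r^2}\,a'^2\\&=\frac1{\Delta(1-r^2)}\Big(p(1-r^2)a-\frac{r\Delta}{1+pr}a'\Big)^2\ \ge0.\end{aligned}\tag{12}$$

*Step 2: The line segment.* Let $\mathcal V_1$ be spanned by $(r_1^m)_{m\ge0}$ and $\mathcal V_2$ by $((-r_2)^m)_{m\ge0}$. This is a design with $D=1$. By (12) with $(p,r)=(r_1,r_2)$, the form $\Pi_\theta$ is nonnegative on it for $\theta=\theta^{(1)}(\tau_1^*)$.

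The form (5) is unchanged when both sequences are multiplied by $(-1)^m$. Exchanging the senders thus shows that $\Pi_\theta$ is nonnegative on the same design for $\theta=\theta^{(2)}(\tau_2^*)$. Since $\Pi_\theta$ is affine in $\theta$, it is nonnegative along the whole segment. Finally,
$$\Pi_{\gamma\theta}(\xi)=\Pi_\theta(\xi)+(1-\gamma)\big(\theta_1\|\xi_1\|^2+\theta_2\|\xi_2\|^2\big),\tag{13}$$
so $\gamma\theta$ is admissible.

*Step 3: The arcs.* By symmetry, it suffices to treat $\theta=\theta^{(1)}(\tau)$ with $0<\tau<\tau_1^*$. Put $r=r_2$. By continuity, there is $p\in(r_1,1)$ that satisfies the first equation of (11). Let $q:=r_1/p\in(0,1)$ and $\omega:=\omega_1(\tau)$, so that $\omega'=q^2\omega$. Define
$$c:=\frac{\omega'-1}{\omega-1}=\frac{q^2-\theta_1}{1-\theta_1}>0.$$
Then
$$\theta_2=c\,\theta_2',\qquad1-\theta_1'=\frac{c(1-\theta_1)}{q^2}.\tag{14}$$

Choose $D$ with $p^D\le q/2$. Let $\mathcal V_2$ be spanned by $((-r)^m)_{m\ge0}$. Let $\mathcal V_1$ consist of the sequences $\xi_1=f+u$, where
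$$f(m)=ap^m\ \text{ for some real }a,\qquad u(m+D)=q\,u(m)\ \text{ for all }m\ge0.$$
This sum is direct, and $T$ is bijective on each summand. The map $A^D$ multiplies $f$ by $p^{-D}$ and the $D$-dimensional space of sequences $u$ by $q^{-1}$. Hence $|\det A|=1/(pq)=e^{R_1}$, and we have a design. Since $(T^D-q)\xi_1=(p^D-q)f$, we also have
$$\|f\|\le\frac4q\|\xi_1\|.\tag{15}$$

For real numbers $f_0,u_0,v_0$, minimizing over $u_0$ gives
$$\begin{aligned}&(f_0+u_0+v_0)^2-\theta_1(f_0+u_0)^2+\frac{(1-\theta_1)q^2}{1-q^2}u_0^2\\&\qquad\ge q^2(1-\theta_1)f_0^2+2q^2f_0v_0+cv_0^2\\&\qquad=c\Big[\Big(\frac{q^2f_0}c+v_0\Big)^2-\theta_1'\Big(\frac{q^2f_0}c\Big)^2\Big],\end{aligned}\tag{16}$$
where the equality uses (14).

Let $\bar f$ and $\bar\xi_2$ be obtained from $f$ and $\xi_2$ by setting all entries with $m\ge D$ to zero. The indices $m\ge D$ contribute to $\Pi_\theta(\bar f+u,\bar\xi_2)$ the amount
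$$(1-\theta_1)\sum_{m\ge D}u(m)^2=\frac{(1-\theta_1)q^2}{1-q^2}\sum_{m<D}u(m)^2.$$
Apply (16) at each $m<D$ with $f_0=f(m)$ and $u_0=u(m)$. Use $v_0=\xi_2(m)$ for $m\ge1$, and $v_0=-f(0)-u(0)$ for $m=0$. Add these inequalities, subtract $\theta_2\|\bar\xi_2\|^2=c\theta_2'\|\bar\xi_2\|^2$, and discard the first square on the right at $m=0$. The result is
$$\Pi_\theta(\bar f+u,\bar\xi_2)\ge c\,\Pi_{\theta'}(q^2\bar f/c,\bar\xi_2).\tag{17}$$

It remains to remove the truncation. The forms $\Pi_\theta$ and $\Pi_{\theta'}$ are bounded on $\ell^2\times\ell^2$ and do not depend on $D$. Moreover,
$$\|f-\bar f\|=p^D\|f\|,\qquad\|\xi_2-\bar\xi_2\|=r^D\|\xi_2\|.$$
By (15), removing the bars changes each side of (17) by $O(p^D+r^D)(\|\xi_1\|^2+\|\xi_2\|^2)$, with an implied constant independent of $D$. Without the bars, the right side is nonnegative by (12). Therefore
$$\Pi_\theta(\xi)\ge-O(p^D+r^D)\big(\|\xi_1\|^2+\|\xi_2\|^2\big)\quad\text{on }\mathcal V_1\times\mathcal V_2.$$
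By (13), $\Pi_{\gamma\theta}$ is positive definite on this design when $D$ is large. ∎

## Appendix B: Proof of Corollary 2

*(a)* The region is contained in the square, and it equals the square exactly when it contains the corner $e^{2R_1}=e^{2R_2}=g$, where $g:=P/N$. At this corner $\omega=g(1+\tau(g-1))$. For $\tau>0$, condition (2) rearranges to
$$\frac g{(g-1)^2}\ge\frac{(1-\tau)(1+\tau g)}{1+\tau(g-1)}=1-\frac{\tau^2g}{1+\tau(g-1)}.$$
This holds for all $\tau\in(0,1)$ if and only if $g\ge(g-1)^2$. For $g>1$, that is the condition $g\le(3+\sqrt5)/2$.

*(b)* Let $\bar P:=(\sqrt{P_1}+\sqrt{P_2})^2$. Adding the two inputs of a zero-error code gives a single-user zero-error code of power $\bar P$. Hence $R_\Sigma\le\frac12\ln^+(\bar P/N)$.

For the lower bound, take $R_1=R_2$ and put $\delta:=e^{-2R_1}$. Then $\omega_j(\tau)\le e^{2R_\Sigma}(\tau+\delta)$, so
$$e^{2R_\Sigma}\,\theta^{(j)}(\tau)\cdot P\ge\frac1{\tau+\delta}\Big(P_j+\frac{\tau P_{\bar\jmath}}{1-\tau}\Big).$$
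By the Cauchy–Schwarz inequality, the expression in parentheses is at least $\tau\bar P$. The right side is thus at least $\bar P/(1+\sqrt\delta)$ when $\tau\ge\sqrt\delta$. It is at least $P_j/(2\sqrt\delta)$ when $\tau<\sqrt\delta$. Consequently,
$$N^*\ge(1-o(1))\,\bar Pe^{-2R_\Sigma}\quad\text{as }R_\Sigma\to\infty,$$
and Theorem 1 gives the claim. ∎
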